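\documentclass[english]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\epsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\free}{\mathrm{free}}

\begin{document}

\title{Scheduling Unrelated Machines\\ of Arbitrarily Many Types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The approximability of the makespan on unrelated machines has been known to lie between $3/2$ and $2$ since 1990. Approximation schemes exist when the machines fall into a constant number of types. We allow any number of types and ask only that machines are repeated. If every type contains at least three machines, we give a polynomial time $3/2$-approximation. This is optimal unless $\mathrm{P}=\mathrm{NP}$. Two machines per type suffice for the ratio $8/5$. With a sufficiently large constant number of machines per type, we obtain the ratio $2+\eps$ for jobs of any fixed dimension, which is optimal up to $\eps$ in dimension two or more. Under the same assumption we obtain the ratio $1+\eps$ for the $L_p$-norm of the loads and for the total weighted completion time with release dates. The last two algorithms tolerate a constant number of exceptional machines. In particular, we give the first approximation scheme for the weighted completion time on a constant number of types.
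\end{abstract}

\section{Introduction}

On unrelated machines, the length of a job depends in an arbitrary way on the machine that runs it. Lenstra, Shmoys and Tardos~\cite{LST} gave a 2-approximation for the makespan and showed that any ratio below $3/2$ is NP-hard. Neither constant has moved since.

Bonifaci and Wiese~\cite{BW} observed that real platforms consist of a few \emph{types} of identical processors. They gave approximation schemes for a constant number $K$ of types. If $K$ is unbounded, their model contains the general problem, and no better guarantee than the general one was known. However, the general problem needs machines that are one of a kind. A large computing facility may contain many different devices, but it usually contains several copies of each. We show that this repetition is enough to close the gap between $3/2$ and $2$, whatever the number of types. For objectives that are sums, it brings the ratio arbitrarily close to one.

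\paragraph{Related work.}
The ratio 2 also holds in the presence of assignment costs~\cite{ST}, and it can be improved to $2-1/m$ for $m$ machines~\cite{SV}. The configuration LP has integrality gap 2~\cite{VW}, and a smaller constant would give a constant approximation for max-min allocation~\cite{BLMRS}. Ratios below 2 are known when the processing times are restricted, as in graph balancing~\cite{EKS}. They are also known when the algorithm is told which machines run long jobs~\cite{VW,SST}. The schemes of~\cite{BW} for few types were made efficient and extended in~\cite{JM,KL,BBJMS}. All of them take time exponential in $K$.

For $D$-dimensional jobs on unrelated machines the known ratios are $D+1$~\cite{AE} and $O(\log D/\log\log D)$~\cite{HS}. For the $L_p$-norm there are constant ratios below 2~\cite{AE}, such as $\sqrt{4/3}$ for $p=2$~\cite{IL23}. The total weighted completion time is APX-hard on unrelated machines~\cite{HSW}. It can be approximated within $1.3168+\eps$ without release dates~\cite{TX} and within $1.8786$ with them~\cite{IL16}. Afrati et al.~\cite{Afrati} gave approximation schemes with release dates for identical machines and for a constant number of unrelated machines. To our knowledge, no scheme was known for two types with arbitrarily many machines.

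\paragraph{Our contribution.}
Call a machine \emph{$k$-rare} if its type has fewer than $k$ machines, and let $s_k$ be the number of such machines. None of the following results restricts the number of types or the processing times.
\begin{enumerate}
\item The makespan can be approximated within $3/2$ in time $2^{O(s_3)}\poly(|I|)$, and within $8/5$ in time $2^{O(s_2)}\poly(|I|)$, where $|I|$ is the input size. For every $k$, a ratio below $3/2$ is NP-hard even if $s_k=0$. So the approximability is exactly $3/2$ once each type has three machines.
\item For $D$-dimensional jobs there is a $(2+\eps)$-approximation if $s_k=0$ for a constant $k=k(D,\eps)$. For $D\ge2$ and every $k$, any constant ratio below 2 is NP-hard.
\item For the $L_p$-norm there is a polynomial time $(1+\eps)$-approximation if $s_k$ is constant, where $k=k(p,\eps)$.
\item For the weighted completion time with release dates there is a $(1+\eps)$-approximation running in time $f(\eps,s_k)\poly(|I|)$, where $k=k(\eps)$.
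\end{enumerate}
Since $s_k<kK$, the third result contains the $L_p$-norm scheme of~\cite{BW}. For the same reason, the fourth gives an efficient approximation scheme for constant $K$, which contains both of the above cases of~\cite{Afrati}.

The common idea is to round a linear program so that the error is paid once per type instead of once per machine, and then to spread this error over the type. For the makespan the error is a single job. For the weighted completion time the difficulty is that one rare machine may be faster than all others together, so the decisions on it cannot be rounded separately. We condition on these decisions within windows of time. We then make the windows independent by reserving, for every job, a cheap backup position.

Our tools are classical. We use the rounding of Shmoys and Tardos~\cite{ST}, Graham's LPT rule~\cite{Graham}, and the weight functions of Fekete and Schepers~\cite{FS}, the first of which gives the cut used in~\cite{EKS}. Patterns and slots are used as in~\cite{BW}. Rounding up pattern counts comes from bin packing~\cite{FL}, and stretching time comes from~\cite{Afrati}. Assigning jobs to types before assigning them to machines is common in real-time scheduling~\cite{RANB}. The lower bounds are padded versions of the reduction in~\cite{LST}.

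We do not improve the ratio 2 when many machines are unique. We also leave open the exact ratio, between $3/2$ and $8/5$, for types with two machines.

\section{Problem Definitions}

We are given a set $J$ of $n$ jobs and an explicit list of machines, partitioned into types. Type $\ell$ has $m_\ell$ machines, and job $j$ has length $c_{\ell j}\in\mathbb{N}_{>0}\cup\{\infty\}$ on each of them. Every job has a finite length on some type. For a set $S$ of jobs we write $c_\ell(S)=\sum_{j\in S}c_{\ell j}$, and we drop $\ell$ when it is clear. The \emph{load} of a machine is the total length of its jobs.

\paragraph{Makespan minimization.}
The goal is to minimize the largest load. For $D$-dimensional jobs, each length is a vector $(c^1_{\ell j},\dots,c^D_{\ell j})$, and the maximum is taken over all machines and all dimensions.

\paragraph{$L_p$-norm minimization.}
The goal is to minimize the $L_p$-norm of the vector of loads, for a fixed $p>1$.

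\paragraph{Weighted completion time minimization.}
Job $j$ also has a weight $w_j\ge0$ and a release date $r_j\ge0$. It must run on one machine without interruption, and it cannot start before $r_j$. The goal is to minimize $\sum_jw_jC_j$, where $C_j$ is the completion time of $j$.

\section{Makespan Minimization}\label{sec:makespan}

In this section we give the ratios $3/2$ and $8/5$. We first assign the jobs to types by rounding a linear program. The jobs given to a type then fit on its machines fractionally, except for the longest one. Three machines have enough room to absorb this job.

By binary search it suffices to consider an integer target $T$, and either to certify $\opt>T$ or to find a schedule within the claimed factor of $T$. We scale so that $T=1$ and forbid all pairs with $c_{\ell j}>1$. In this section ``rare'' means 3-rare for the ratio $3/2$ and 2-rare for the ratio $8/5$.

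We use the rounding of~\cite{ST} in the following form. A \emph{bin} is any place to which jobs can be assigned. Proofs that are omitted here are given in Appendix~\ref{app}.

\begin{proposition}\label{prop:st}
Let $x$ be a fractional assignment of jobs to bins. Let job $j$ have a length $c_{\beta j}>0$ and a cost in bin $\beta$, and put $F_\beta(t)=\sum_{j:c_{\beta j}>t}x_{\beta j}$. In polynomial time one can find an integral assignment within the support of $x$, of no larger cost, in which every bin $\beta$ gets at most $\lceil F_\beta(t)\rceil$ jobs longer than $t$, for every $t\ge0$. In particular, the load of a bin exceeds its fractional load by at most the length of its longest job.
\end{proposition}

The rare machines are handled by enumeration. Such a machine runs at most three jobs longer than $1/4$. The \emph{class} of such a job is its length rounded down to a multiple of $1/12$. For each rare machine we guess the multiset of classes of its jobs, which gives $2^{O(s)}$ guesses for $s$ rare machines. Let $v\le1$ be the sum of the guessed classes on a machine. For each class, the machine gets a bin that takes only jobs of this class, at most as many as guessed. It gets one more bin, of capacity $1-v$, for jobs of length at most $1/4$.

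Each of the other types is a single bin. For $q\in\{1,2,3\}$ let
\[
W_q(c)=\bigl|\{i\in\{1,\dots,q\}: c>i/(q+1)\}\bigr| .
\]
We have $W_q(c)<(q+1)c$. So the values $W_q$ of the jobs on a machine of load at most 1 add up to at most $q$. Hence, if $\opt\le1$, then for some guess there is a fractional assignment $x$ that respects the bins of the rare machines and satisfies, for every other type $\ell$,
\begin{align}
\text{(Type-LP)}&&\sum_{j\in J}c_{\ell j}\,x_{\ell j}&\le m_\ell,\label{eq:load}\\
&&\sum_{j\in J}W_q(c_{\ell j})\,x_{\ell j}&\le q\,m_\ell\qquad\forall q\in\{1,2,3\}.\label{eq:cuts}
\end{align}
We compute such an $x$ and apply Proposition~\ref{prop:st}. On a rare machine, the jobs in the class bins have total length at most $v+3/12$. The other jobs have total length at most $1-v+1/4$. So its load is at most $3/2$.

Now fix one of the other types. Let it have $m$ machines, and let $S$ be the set of jobs that it receives. Let $S'$ be $S$ without one longest job, and write $W_q(S')=\sum_{j\in S'}W_q(c_j)$.

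\begin{lemma}\label{lem:rest}
We have $c(S')\le m$, and $W_q(S')\le qm-1$ for each $q\in\{1,2,3\}$.
\end{lemma}
\begin{proof}
Let $N(t)$ be the number of jobs in $S'$ longer than $t$, and let $F$ be the function of Proposition~\ref{prop:st} for this type. If $N(t)>0$, then the removed job is also longer than $t$, so $N(t)\le\lceil F(t)\rceil-1<F(t)$. Thus $N\le F$, and~\eqref{eq:load} gives $c(S')=\int_0^\infty N\le\int_0^\infty F\le m$.

Next, $W_q(S')=\sum_{i=1}^qN(i/(q+1))$. If this integer is positive, it is strictly less than $\sum_{i=1}^qF(i/(q+1))$, which is at most $qm$ by~\eqref{eq:cuts}. \qed
\end{proof}

The LPT rule takes the jobs in order of non-increasing length and puts each one on a machine of least load.

\begin{lemma}\label{lem:lpt}
If $m\ge3$, then LPT schedules $S$ with makespan at most $3/2$.
\end{lemma}
\begin{proof}
Suppose not, and let $j$ be the first job that ends after time $3/2$. Just before $j$ is placed, every machine has load greater than $3/2-c_j>0$. Hence $j$ is not among the first $m$ jobs. By Lemma~\ref{lem:rest} with $q=1$, at most $m$ jobs of $S$ are longer than $1/2$. Therefore $c_j\le1/2$.

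The machine that runs the first job has load greater than $3/2-c_j\ge1$. So it runs a second job, and this job has length at least $c_j$. We add up this second job, the job $j$, and the loads of the other $m-1$ machines:
\[
c(S')>2c_j+(m-1)\Bigl(\frac32-c_j\Bigr)=\frac{3(m-1)}2-(m-3)c_j\ge\frac{3(m-1)-(m-3)}2=m .
\]
This contradicts Lemma~\ref{lem:rest}. \qed
\end{proof}

\begin{lemma}\label{lem:twins}
If $m=2$, then $S$ can be scheduled with makespan at most $8/5$ in polynomial time.
\end{lemma}
\begin{proof}
We have $c(S)\le3$. So a job of length $c\le1/5$ that is put on the machine of smaller load ends by time $(3-c)/2+c\le8/5$. We place such jobs of $S'$ last, and we let $R$ be the set of the other jobs of $S'$.

It suffices to find $Z\subseteq R$ with $c(Z)\le3/5$ and $c(R\setminus Z)\le8/5$, since $Z$ can then join the longest job of $S$. As $c(R)\le2$, any $Z$ with $c(Z)\in[2/5,3/5]$ works. Assume that no job and no pair of jobs has its length in this range. Since $W_1(R)\le1$, the set $R$ consists of a set $A$ of jobs shorter than $2/5$ and at most one job longer than $3/5$. If $|A|\le1$, then $Z=\emptyset$ works. So let $|A|\ge2$.

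Suppose that all jobs of $A$ are longer than $1/4$. Then every $j\in R$ satisfies $c_j\le\frac25W_3(c_j)$. Let $Z$ consist of one job of $A$. Since $W_3(R)\le5$, we get $W_3(R\setminus Z)\le4$, and so $c(R\setminus Z)\le8/5$.

Otherwise some $b\in A$ has $c_b\le1/4$. Every other $a\in A$ has $c_a+c_b>2/5$. By our assumption $c_a+c_b>3/5$, and hence $c_a>1/3$. Thus every $j\in R\setminus\{b\}$ satisfies $c_j\le\frac23W_2(c_j)$. Let $Z=\{a\}$ for some $a\in A\setminus\{b\}$. Since $W_2(R)\le3$, we get $c(R\setminus Z)\le\frac23\cdot2+\frac14<\frac85$. \qed
\end{proof}

For two machines, Lemma~\ref{lem:rest} alone cannot give the ratio $3/2$. One job of length 1, five of length $1/3$ and one of length $1/4$ satisfy it, and they need makespan $19/12$. For three or more machines our ratio is optimal, by the first part of the next proposition.

\begin{proposition}\label{prop:hard}
Fix $k\ge1$, and consider instances in which every type has exactly $k$ machines. It is NP-hard to approximate the makespan within a ratio below $3/2$. For jobs of dimension $D\ge2$, it is NP-hard to approximate it within any constant ratio below~$2$.
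\end{proposition}

Together with the binary search, these statements prove our main theorem.

\begin{theorem}\label{thm:makespan}
The makespan on unrelated machines can be approximated within $3/2$ in time $2^{O(s_3)}\poly(|I|)$, and within $8/5$ in time $2^{O(s_2)}\poly(|I|)$. In particular, if every type has at least three machines, then there is a polynomial time $3/2$-approximation, and no better ratio is possible unless $\mathrm{P}=\mathrm{NP}$.
\end{theorem}

\section{Makespan Minimization of Multidimensional Jobs}\label{sec:vector}

We now fix $D$ and $\eps$. The plan is to find an almost optimal schedule that uses a constant number of additional machines of each type, and then to merge each additional machine with a real one. In place of Proposition~\ref{prop:st} we use the counting argument of~\cite{LST}.

\begin{proposition}\label{prop:count}
Suppose that each bin $\beta$ has $d_\beta$ linear packing constraints with nonnegative coefficients, and that some fractional assignment satisfies them all. In polynomial time one can find an integral assignment in which every bin $\beta$ satisfies its constraints after at most $d_\beta$ of its jobs are removed.
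\end{proposition}

As before, we scale the target to 1 and forbid pairs that exceed it. Let $\delta=\eps/(2D+2)$. A job is \emph{large} on a type if one of its coordinates exceeds $\delta$, and it is \emph{small} otherwise. A machine runs at most $D/\delta$ large jobs. The \emph{class} of a large job is obtained by rounding each coordinate down to a multiple of $\delta^2/D$.

A \emph{pattern} $\pi$ is a multiset of at most $D/\delta$ classes whose sum is at most 1 in each dimension. Let $\pi_q$ be the multiplicity of class $q$ in $\pi$, and let $\rho^d_\pi$ be the room that $\pi$ leaves in dimension $d$. The number $Q$ of classes and the number $P$ of patterns are constants. We assume that $m_\ell\ge k:=P+Q$ for every type.

The linear program has a variable $n_{\ell\pi}\ge0$ for the number of machines of type $\ell$ with pattern $\pi$. Each job is assigned fractionally to pairs $(\ell,q)$ such that it is large and of class $q$ on $\ell$, and to pairs $(\ell,\pi)$ such that it is small on $\ell$. The constraints are
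\[
\sum_\pi n_{\ell\pi}=m_\ell,\qquad
\sum_jx_{(\ell,q),j}\le\sum_\pi\pi_qn_{\ell\pi},\qquad
\sum_jc^d_{\ell j}\,x_{(\ell,\pi),j}\le\rho^d_\pi n_{\ell\pi}.
\]
They are feasible if $\opt\le1$.

Given a solution, we open $\lceil n_{\ell\pi}\rceil$ \emph{virtual machines} of type $\ell$ with pattern $\pi$, and we spread the fractions $x_{(\ell,\pi),j}$ evenly over them. Each virtual machine is a bin for small jobs, with $D$ constraints. Each pair $(\ell,q)$ is a bin with one constraint: it takes at most $\sum_\pi\pi_q\lceil n_{\ell\pi}\rceil$ jobs. We apply Proposition~\ref{prop:count}.

The large jobs are placed according to the patterns, and the surplus job of each bin $(\ell,q)$ gets a further virtual machine. In each dimension, a virtual machine exceeds 1 by at most $\delta$ for the rounding of the classes, and by at most $D\delta$ for its surplus small jobs. Type $\ell$ has at most $m_\ell+P+Q\le2m_\ell$ virtual machines. Putting at most two of them on each real machine gives makespan at most $2+2(D+1)\delta=2+\eps$. With Proposition~\ref{prop:hard} we obtain the following theorem.

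\begin{theorem}\label{thm:vector}
For all $D$ and $\eps>0$ there is a constant $k$ such that the makespan of $D$-dimensional jobs can be approximated within $2+\eps$ in polynomial time, provided that every type has at least $k$ machines. For $D\ge2$, no $k$ allows a constant ratio below $2$ unless $\mathrm{P}=\mathrm{NP}$.
\end{theorem}

\section{$L_p$-norm Minimization}\label{sec:lp}

For the $L_p$-norm we can choose the virtual machines that are merged, and this makes merging cheap. The new issue is that each type has its own scale of loads. We cannot guess all these scales, so we read them off a linear program.

Fix $p>1$ and a small $\eta>0$, and let $\delta=\eta^2/16$. Consider a set of jobs with load at most $2\Lambda$ on some type. A job is \emph{large at scale $\Lambda$} if it is longer than $\delta\Lambda$, and its \emph{class} is its length rounded down to a multiple of $\delta^2\Lambda$. The \emph{pattern} $\pi$ of the set records the classes of its large jobs, and the total length of its other jobs rounded down to a multiple of $\delta\Lambda$. The \emph{value} $v(\pi)$ is the sum of the recorded numbers, so it is at most the load. At each scale there are at most $P=P(\delta)$ patterns. In this section ``rare'' means $k$-rare for $k=\lceil4^p(P+1)/\eta^2\rceil$.

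A machine with pattern $\pi$ has one \emph{slot} for each recorded class. It also has a bin for small jobs, whose capacity is the recorded amount plus $\delta\Lambda$. Suppose that each slot gets at most one job of its class, and that the bin is exceeded by at most one job. There are at most $2/\delta$ slots, so the load is at most
\begin{equation}\label{eq:value}
v(\pi)+(2/\delta)\,\delta^2\Lambda+2\delta\Lambda=v(\pi)+4\delta\Lambda .
\end{equation}

For each rare machine $i$ we guess whether it is used in an optimal solution. If it is, we guess the power of two $\Lambda_i$ such that its load lies in $(\Lambda_i,2\Lambda_i]$, and its pattern $\pi_i$ at this scale. There are polynomially many guesses per machine.

For the other types we use the configuration LP. It has weights $y_{\ell C}\ge0$ for the sets $C\subseteq J$, with $\sum_Cy_{\ell C}=m_\ell$. Each job must be covered exactly once, by these sets and by fractional assignments to the slots and bins of the rare machines. The objective is to minimize $\sum_\ell\Phi_\ell$, where $\Phi_\ell=\sum_Cy_{\ell C}\,c_\ell(C)^p$. The following fact is standard (compare~\cite{IL23}).

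\begin{proposition}\label{prop:config}
A solution with polynomial support, whose value is at most $(1+2\eta)^p$ times the optimum of this program, can be found in polynomial time.
\end{proposition}

For the correct guess we therefore have
\begin{equation}\label{eq:lpbound}
\sum_\ell\Phi_\ell+\sum_{i\text{ rare}}v(\pi_i)^p\le(1+2\eta)^p\,\opt^p .
\end{equation}
Consider a type $\ell$ that is not rare and has $\Phi_\ell>0$. Its scale is the power of two $\Lambda_\ell$ with
\[
\frac{\Phi_\ell}{\eta m_\ell}\le\Lambda_\ell^p<\frac{2^p\,\Phi_\ell}{\eta m_\ell}.
\]
We split each set $C$ into \emph{parts}, each of which inherits the weight $y_{\ell C}$. A job longer than $\Lambda_\ell$ is \emph{huge} and forms a part by itself. The remaining jobs are cut greedily into parts with load in $(\Lambda_\ell,2\Lambda_\ell]$ and one part with load at most $\Lambda_\ell$. Splitting does not increase the sum of the $p$-th powers. So the parts with load above $\Lambda_\ell$ have total weight at most $\Phi_\ell/\Lambda_\ell^p\le\eta m_\ell$, and all parts together have weight at most $(1+\eta)m_\ell$.

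Let $n_{\ell\pi}$ be the weight of the parts that have pattern $\pi$ and are not huge jobs. We open $\lceil n_{\ell\pi}\rceil$ virtual machines with this pattern, and we spread the jobs of these parts evenly over their slots and bins. The huge jobs of type $\ell$ go to one further bin, in which job $j$ costs $c_{\ell j}^p$. All other costs are zero. We apply Proposition~\ref{prop:st} to all types at once, with every slot as a bin. Then we give each huge job its own virtual machine.

\begin{lemma}\label{lem:virtual}
Type $\ell$ uses at most $(1+2\eta)m_\ell$ virtual machines. The loads of all virtual and rare machines have $L_p$-norm at most $(1+O(\eta))\opt$.
\end{lemma}
\begin{proof}
The number of virtual machines is at most $(1+\eta)m_\ell+P+1\le(1+2\eta)m_\ell$.

Give each machine a \emph{nominal load}, namely the value of its pattern or the length of its huge job. Rounding up the numbers $n_{\ell\pi}$ adds at most
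\[
P(2\Lambda_\ell)^p\le\frac{4^pP\,\Phi_\ell}{\eta m_\ell}\le\eta\Phi_\ell
\]
to the sum of the $p$-th powers of the nominal loads. The total cost of the huge jobs does not increase in the rounding. By~\eqref{eq:lpbound}, the nominal loads have norm at most $(1+\eta)(1+2\eta)\opt$.

By~\eqref{eq:value}, a true load exceeds the nominal one by at most $4\delta\Lambda$. On the virtual machines of type $\ell$, the $p$-th powers of these errors add up to at most
\[
2m_\ell(4\delta\Lambda_\ell)^p\le2(8\delta)^p\,\Phi_\ell/\eta\le\eta^p\Phi_\ell .
\]
On the rare machines the errors have norm at most $4\delta\,\opt$. The triangle inequality completes the proof. \qed
\end{proof}

Suppose that type $\ell$ has $m_\ell+e$ virtual machines, where $0<e\le2\eta m_\ell$. We merge the $2e$ lightest ones in pairs. They account for at most a $4\eta$ fraction of the sum of the $p$-th powers of this type, and $(a+b)^p\le2^{p-1}(a^p+b^p)$. Hence this sum grows by a factor of at most $1+2^{p+1}\eta$. Choosing $\eta$ small enough proves the following theorem.

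\begin{theorem}\label{thm:lp}
For all $p>1$ and $\eps>0$ there is a constant $k$ such that the $L_p$-norm of the loads can be approximated within $1+\eps$ in polynomial time, provided that the number of $k$-rare machines is bounded by a constant.
\end{theorem}

\section{Weighted Completion Time Minimization}\label{sec:wct}

The algorithm of this section has four steps. We cut time into windows that are far apart. We then solve a linear program that describes, for each window, a distribution over the behavior of the rare machines. From its solution we reserve a backup position for every job. Finally, we round each window independently, and a job that the rounding leaves out uses its backup.

Let $\eps\le1/8$ be a power of two. Let $\eta=\eps^2/80$, let $G$ be the least power of two with $G\ge16/(\eps\eta)$, and let $N=8G/\eps$. For an offset $o\in\{0,\dots,N-1\}$ and $b\in\mathbb{Z}$, put $a_b=2^{o+bN}$. \emph{Window $b$} is the interval $[a_b,a_{b+1}/G]$. Times in different windows differ by a factor of at least $G$.

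\begin{proposition}\label{prop:windows}
For some offset there is a schedule of cost at most $(1+\eps)\opt$ in which every job is processed inside one window. Only polynomially many windows need to be considered.
\end{proposition}

We try all offsets, and assume from now on that we have a good one.

\paragraph{Patterns.}
We divide window $b$ into \emph{cells} of length $g=\eps a_b$, and we put $h=\eps^2g$. A \emph{pattern} is a set of non-overlapping subintervals of the window, called \emph{boxes}. The endpoints of a box are multiples of $h$, and its length is at least $\eps g/2$. The number $P$ of patterns of a window depends only on $\eps$. For a cell $u$, let $\free(u)$ be the length of the part of $u$ that the boxes of the pattern do not cover.

The boxes and cells of a pattern are its \emph{positions}. Each position $u$ has a time $\tau(u)$ and a set of eligible jobs.
\begin{itemize}
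\item For a box $u$, the time $\tau(u)$ is its right end. Job $j$ is eligible on type $\ell$ if $c_{\ell j}\le|u|+2h$ and $j$ is released by the left end of $u$.
\item For a cell $u$, the time $\tau(u)$ is its left end. Job $j$ is eligible on type $\ell$ if $c_{\ell j}\le\eps g$ and $j$ is released by the right end of $u$.
\end{itemize}
Note that $g\le\eps\tau(u)$ for every position, and $2h\le4\eps|u|$ for every box.

\begin{lemma}\label{lem:realize}
Consider one machine and a pattern of window $b$. Suppose that each box holds at most one eligible job, and that each cell $u$ holds eligible jobs of total length at most $\free(u)+\eps g$, with none if $\free(u)=0$. Then these jobs can be scheduled within $[a_b,a_{b+1}]$ so that every job in position $u$ ends by $(1+8\eps)\tau(u)$.
\end{lemma}
\begin{proof}
In each cell, slide the boxes that start there to the right, until the free time of the cell is one interval in front of them. Each box moves by at most $g$. The window is now tiled by boxes and free intervals, and the tile of position $u$ ends by $\tau(u)+g$.

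Next, shift all tiles to the right by $g$. Then lengthen each box by $2h$ and each free interval by $\eps g$, pushing the later tiles to the right. Every tile can now run its jobs, and it starts after their release dates.

At most $t/g$ cells start before a time $t$ of the window. So a tile that used to end at time $t$ now ends by $g+(1+4\eps+\eps)t$. For $t\le(1+\eps)\tau(u)$, this is at most $(1+8\eps)\tau(u)$, which is at most $2a_{b+1}/G\le a_{b+1}$. \qed
\end{proof}

\paragraph{The linear program.}
In this section ``rare'' means $k$-rare for $k=\lceil P/\eta\rceil$. We regard each rare machine as a type of its own. A \emph{scenario} $\sigma$ of window $b$ gives a pattern to each rare machine, so a window has $P^{s_k}$ scenarios.

The program has three kinds of nonnegative variables. The variable $z_{b\sigma}$ selects a scenario. The variable $n_{b\sigma\ell\pi}$ counts the machines of type $\ell$ with pattern $\pi$ in this scenario. The variable $x^j_{b\sigma\ell\pi u}$ assigns an eligible job $j$ to position $u$ of such a machine. For a rare machine $\ell$, we keep only the pattern $\pi$ that $\sigma$ prescribes.
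\begin{align}
\text{(Window-LP)}\quad\min\ \sum_jw_j&\sum_{b,\sigma,\ell,\pi,u}\tau(u)\,x^j_{b\sigma\ell\pi u}\nonumber\\
\sum_\sigma z_{b\sigma}&=1&&\forall b\nonumber\\
\sum_\pi n_{b\sigma\ell\pi}&=m_\ell\,z_{b\sigma}&&\forall b,\sigma,\ell\nonumber\\
\sum_jx^j_{b\sigma\ell\pi u}&\le n_{b\sigma\ell\pi}&&\forall b,\sigma,\ell,\pi,\text{ boxes }u\label{eq:box}\\
\sum_jc_{\ell j}\,x^j_{b\sigma\ell\pi u}&\le\free(u)\,n_{b\sigma\ell\pi}&&\forall b,\sigma,\ell,\pi,\text{ cells }u\label{eq:cell}\\
\sum_{\ell,\pi,u}x^j_{b\sigma\ell\pi u}&\le z_{b\sigma}&&\forall j,b,\sigma\label{eq:cond}\\
\sum_{b,\sigma,\ell,\pi,u}x^j_{b\sigma\ell\pi u}&=1&&\forall j\nonumber
\end{align}
Its value is at most $(1+\eps)\opt$. To see this, take the schedule of Proposition~\ref{prop:windows}. For each job longer than $\eps g$, round its processing interval inwards to multiples of $h$. This gives a box for which the job is eligible. Assign every other job to the cells in proportion to the time it runs in them. Each job then uses only positions $u$ with $\tau(u)\le C_j$.

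We compute an optimal solution. It gives each job $j$ a probability distribution on times $\tau(u)$. Let $L_j$ be the mean of this distribution, so that the value of the program is $\sum_jw_jL_j$. Let $\mu_j$ be the first time at which the cumulative mass of $j$ reaches $1/2$. Then $\mu_j\le2L_j$. The window that contains $\mu_j$ is the \emph{home} of $j$. We call $j$ \emph{early} if it has mass at least $\eta$ in the windows before its home.

\paragraph{Backups.}
Let $q_j=\eta$ if $j$ is early, and let $q_j=1/2$ otherwise. Let $t_j$ be the first time at which the cumulative mass of $j$ reaches $q_j$. The \emph{level} $\theta_j$ is the least power of two that is at least $2t_j/q_j$.

\begin{lemma}\label{lem:backup}
Given a schedule of any subset of the jobs, we can insert the missing jobs in polynomial time so that each missing job $j$ ends by $2\theta_j/\eps$. The completion times of the other jobs grow by a factor of at most $1+8\eps$.
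\end{lemma}
\begin{proof}
All positions with $\tau(u)\le t$ lie in $[0,(1+\eps)t]$. A job in a box is longer than the box by a factor of at most $1+4\eps$. By~\eqref{eq:box} and~\eqref{eq:cell}, the fractional length assigned to these positions on type $\ell$ is therefore at most $2tm_\ell$. Moreover, a job that uses such a position has $c_{\ell j}\le2t$ and $r_j\le2t$.

Create one bin for each machine and each level. Distribute job $j$ over the types in proportion to its mass at times up to $t_j$. Within a type, distribute it evenly over the bins of level $\theta_j$. The jobs with $\theta_j=\theta$ and $q_j=q$ have $t_j\le q\theta/2$, and their mass is scaled up by at most $1/q$. So they put fractional load at most $\theta$ on each bin. There are two values of $q$, and every job used has length at most $\theta$. Proposition~\ref{prop:st} thus gives an integral assignment with load at most $3\theta$ in each bin of level $\theta$. The jobs in such a bin are released by time $\theta$.

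Now consider one machine in the given schedule. For each level $\theta$, insert an idle interval of length $4\theta$ directly after the last job that ends by $\theta/\eps$, or at time 0 if there is no such job. Intervals inserted at the same point are ordered by level. A job with completion time $C$ is delayed only by levels $\theta<\eps C$, hence by at most $8\eps C$. The interval of level $\theta$ ends by $\theta/\eps+8\theta\le2\theta/\eps$. Its last $3\theta$ time units start no earlier than $\theta$, so the missing jobs of its bin can run there. \qed
\end{proof}

If $j$ is early, then $t_j\le\mu_j/G$, and therefore
\[
\frac{2\theta_j}\eps\le\frac{8t_j}{\eps\eta}\le\frac{8\mu_j}{\eps\eta G}\le L_j .
\]
So we leave all early jobs to their backups. For every other job, the backup ends by $B_j:=16\mu_j/\eps$.

\paragraph{Rounding a window.}
Let $J_b$ be the set of jobs that have home $b$ and are not early. We charge a job $w_j\tau(u)$ if it is put in position $u$, and $w_jB_j$ if it is left to its backup.

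\begin{lemma}\label{lem:round}
For each window $b$ we can give a pattern to every machine, and assign each job of $J_b$ to a position or to its backup, so that the conditions of Lemma~\ref{lem:realize} hold and the total charge is at most $(1+\eps)\sum_{j\in J_b}w_jL_j$.
\end{lemma}
\begin{proof}
Fix a scenario $\sigma$ with $z_{b\sigma}>0$. Give pattern $\pi$ to $\lceil(1-\eta)n_{b\sigma\ell\pi}/z_{b\sigma}\rceil$ machines of type $\ell$. A rare machine gets the pattern that $\sigma$ prescribes. Any other type needs at most $(1-\eta)m_\ell+P\le m_\ell$ machines, and its remaining machines stay empty.

For $j\in J_b$, spread the fraction $(1-\eta)x^j_{b\sigma\ell\pi u}/z_{b\sigma}$ evenly over the copies of position $u$. By~\eqref{eq:cond} these fractions add up to at most 1, and we assign the rest of $j$ to its backup. By~\eqref{eq:box} and~\eqref{eq:cell}, each box holds at most one unit of jobs, and each cell $u$ has load at most $\free(u)$. Proposition~\ref{prop:st} turns this into an integral assignment, of no larger charge, that satisfies the conditions of Lemma~\ref{lem:realize}.

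We do this for every scenario and keep the best result. To bound its charge, we average the fractional charges with the weights $z_{b\sigma}$. A job $j\in J_b$ has mass less than $\eta$ before its home. All times after its home are at least $G\mu_j$, so its mass there is at most $L_j/(G\mu_j)$. On average, it therefore uses its backup to an extent of at most $2\eta+L_j/(G\mu_j)$. Since $\mu_j\le2L_j$ and $1/G\le\eta$, its average charge per unit of weight is at most
\[
L_j+\Bigl(2\eta+\frac{L_j}{G\mu_j}\Bigr)\frac{16\mu_j}\eps\le L_j+\frac{80\eta}\eps L_j=(1+\eps)L_j .
\]
Summing over $J_b$ proves the claim. \qed
\end{proof}

The sets $J_b$ are disjoint. We apply Lemmas~\ref{lem:round} and~\ref{lem:realize} to every window, and the resulting schedules do not overlap in time. Then we insert all remaining jobs by Lemma~\ref{lem:backup}. The total cost is at most
\[
(1+8\eps)^2(1+\eps)\sum_jw_jL_j\le(1+8\eps)^2(1+\eps)^2\,\opt .
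\]
The running time is polynomial in $|I|$, $N$ and $P^{s_k+1}$. After rescaling $\eps$, we obtain our last theorem.

\begin{theorem}\label{thm:wct}
For every $\eps>0$ there is a constant $k$ such that the total weighted completion time with release dates on unrelated machines can be approximated within $1+\eps$ in time $f(\eps,s_k)\poly(|I|)$, for a computable function $f$. In particular, on machines of $K$ types there is an approximation scheme with running time $f'(\eps,K)\poly(|I|)$.
\end{theorem}

\appendix
\section{Appendix}\label{app}

\begin{proof}[of Proposition~\ref{prop:st}]
We build a flow network in which each job has unit supply. For each bin $\beta$ and each length $c$ that occurs in it, there is a node $(\beta,c)$. If $x_{\beta j}>0$, an arc with the corresponding cost leads from $j$ to $(\beta,c_{\beta j})$. The nodes of a bin form a path, in order of decreasing length, that ends in the sink. The arc that leaves $(\beta,c)$ has capacity $\lceil\sum_{j:c_{\beta j}\ge c}x_{\beta j}\rceil$. The assignment $x$ defines a feasible flow, and an integral flow of minimum cost gives the required assignment.

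After a longest job is removed from $\beta$, at most $F_\beta(t)$ jobs longer than $t$ remain, for every $t$. Integrating over $t$ proves the last claim. \qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:hard}]
Take an instance of 3-dimensional matching on sets $A,B,C$ of size $\nu$, in which each $a\in A$ lies in $t_a\ge1$ triples. Each triple is a type with $k$ machines. There are three groups of jobs.
\begin{itemize}
\item For each triple, $k-1$ \emph{blocking jobs} can run only on its type.
\item For each $a\in A$, another $t_a-1$ blocking jobs can run only on the triples that contain $a$.
\item For each element of $B\cup C$, one \emph{element job} can run only on the triples that contain this element.
\end{itemize}
Suppose that every blocking job is alone on its machine. Then for each $a\in A$, exactly one machine is left among the triples that contain $a$, and it can belong to any of them. These $\nu$ machines can take all $2\nu$ element jobs if and only if their triples form a perfect matching.

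In dimension one, blocking jobs have length 2 and element jobs have length 1. The optimum is 2 if there is a perfect matching, and it is at least 3 otherwise.

In dimension two, let $M$ be a large integer. Blocking jobs have length $(M+1,M+1)$, the jobs of $B$ have length $(M,1)$, and the jobs of $C$ have length $(1,M)$. The optimum is $M+1$ if there is a perfect matching. Otherwise some blocking job shares its machine, and the makespan exceeds $2M$. For $D>2$ we repeat a coordinate. \qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:count}]
Compute an extreme point of the polytope of feasible fractional assignments. Call a job \emph{split} if it has at least two positive variables. Join each split job to all constraints of the bins in which it has a positive variable.

Suppose that a set $J'$ of split jobs has fewer than $|J'|$ neighbors. These jobs have at least $2|J'|$ positive variables, which occur in fewer than $2|J'|$ job equations and bin constraints. So these variables can be perturbed in two opposite directions without changing any left-hand side. This is impossible at an extreme point.

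By Hall's theorem, the split jobs can therefore be matched to distinct constraints. We assign each split job to the bin of its constraint, so bin $\beta$ gets at most $d_\beta$ of them. The other jobs keep their bins, and by themselves they satisfy all constraints. \qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:config}]
Consider a type and a power of two $L$ that is at most twice the total finite length on this type. Round all lengths up to multiples of $\eta L/n$. The sets with rounded load at most $2L$ correspond to the paths in an acyclic graph of polynomial size. Its nodes are pairs of a job index and the rounded load chosen so far, and its arcs either take or skip the next job. The last arc of a path is charged the $p$-th power of the rounded load.

For each type $\ell$, we replace the variables $y_{\ell C}$ by a flow of value $m_\ell$ in the union of these graphs over all $L$. This gives a linear program of polynomial size. No load is underestimated. In the graph for $L$, a load in $(L/2,L]$ is overestimated by a factor of at most $1+2\eta$. A path decomposition of an optimal flow gives the required solution. \qed
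\end{proof}

\begin{proof}[of Proposition~\ref{prop:windows}]
Take an optimal schedule without unnecessary idle time. Its completion times lie in $[1,H]$, where $H$ is the largest release date plus the sum of all finite lengths.

For a job with completion time $C$, let $b$ be the largest index with $a_b<2GC$. Delay the job by $\sum_{b'\le b}a_{b'}$, which lies between $a_b$ and $2a_b$. The delay is non-decreasing in $C$, so the schedule stays feasible. The job now starts no earlier than $a_b$. Since $C\le a_{b+1}/(2G)$ and $2a_b=2^{1-N}a_{b+1}\le a_{b+1}/(2G)$, it ends by $a_{b+1}/G$. Only $O(1+\log H)$ indices $b$ can arise.

As the offset ranges over its $N$ values, $a_b$ ranges over the $N$ largest powers of two below $2GC$. These add up to at most $4GC$. So the average delay of the job is at most $8GC/N=\eps C$, and some offset increases the cost by at most $\eps\,\opt$. \qed
\end{proof}

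\end{document}
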